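\documentclass[11pt,a4paper,fleqn,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfv}{\mathfrak{v}}
\newcommand{\mfw}{\mathfrak{w}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\mfV}{\mathfrak{V}}
\newcommand{\mfZ}{\mathfrak{Z}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Ft}{\U(t)^\sqcup}
\newcommand{\Fh}{\U(h)^\sqcup}

\begin{document}

\title{Infinitely divisible genealogies:\\ Binary splitting and the L\'evy--Khintchine formula}
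\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the L\'evy--Khintchine representation of Gl\"ode, Greven and Rippl for infinitely divisible random ultrametric measure spaces. The random forest is split repeatedly into two independent halves. No family is ever cut, so the forest falls into countably many clusters. The mean measure of these clusters is the L\'evy measure, and the formula follows at all depths from one application of monotone convergence. The proof needs no tightness argument and no earlier L\'evy--Khintchine theorem.

We also settle two points about the statement. Only the null space is infinitely divisible at every depth. At finite depth, uniqueness of the L\'evy measure requires sums of monomials as test functions. The example which shows this answers a question of Gl\"ode, Greven and Rippl.
\end{abstract}

\section{Introduction}

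The genealogy of a population can be recorded as an \emph{ultrametric measure space}, with distances measuring how long ago two individuals had a common ancestor. If one looks back only for a time $t$, the population falls into \emph{families}, the open balls of radius $2t$. Together they form a \emph{$t$-forest}. Placing two forests side by side is a semigroup operation, called \emph{concatenation}, and so there is a notion of infinite divisibility for random genealogies.

This notion is due to Gl\"ode, Greven and Rippl \cite{GGR}; a leading example is the genealogy of the Feller diffusion \cite{DG}. Their main result \cite[Theorem~2.37]{GGR} is a \emph{L\'evy--Khintchine formula}. It has no drift term, its L\'evy measure lives on forests, and the L\'evy measures at different depths are truncations of each other. They obtain the L\'evy measure as a weak limit of rescaled convolution roots, and they establish the three features by separate arguments.

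Here we construct the L\'evy measure directly. Write the forest as a concatenation of two independent halves, do the same with each half, and continue. Every family follows one ray of the binary tree. Call the union of the families which follow a given ray a \emph{cluster}. Then
\begin{equation}\label{e.idea}
 \lambda_t(A)=\E[\text{number of clusters which belong to }A]
\end{equation}
is the L\'evy measure. It lives on forests because clusters are forests. There is no drift because the clusters exhaust the population. The measures at smaller depths are its truncations because the same clusters serve at each of them.

The splitting is a discrete form of the classical embedding in a L\'evy process, which Evans and Molchanov \cite{EM} used for a different semigroup of metric measure spaces. Section~\ref{ss.disc} describes the relation to this and other earlier work.

\smallskip
\noindent{\bf Outline}\quad
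Section~\ref{s.basic} gives the definitions and results. The proof of the representation consists of one lemma on Laplace transforms (Section~\ref{s.lap}) and the splitting argument (Section~\ref{ss.LK}). Section~\ref{ss.rel}, on which that proof does not depend, treats the Poisson representation and the example concerning monomials.

\section{Basic concepts and Results}\label{s.basic}

The setting and most of the notation are those of \cite{GGR}.

\subsection{Ultrametric measure spaces and polynomials}

Let $\U$ be the set of classes $\mfu=[U,r,\mu]$ of complete separable ultrametric spaces with a finite Borel measure, up to measure preserving isometry of the supports. We always choose representatives with $U=\operatorname{supp}\mu$; the null space $0$ is then represented by the empty set. The total mass is $\bar\mfu=\mu(U)$.

\begin{definition}[Polynomials]
A \emph{monomial} is a function on $\U$ of the form
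\begin{equation}\label{e.mono}
 \Phi^{m,\phi}(\mfu)=\int_{U^m}\phi\big((r(x_i,x_j))_{i<j}\big)\,\mu^{\otimes m}(\dx x),
\end{equation}
with $m\ge1$ and $\phi$ bounded and continuous. For $m=1$ this is a multiple of $\bar\mfu$. We write $\Pi_+$ for the monomials with $\phi\geq0$. A \emph{polynomial} is a finite sum of monomials, and $\mathcal A_+(\Pi)$ is the set of polynomials which are nonnegative on $\U$.
\end{definition}

The set $\U$ carries the Gromov-weak topology. This is a Polish topology in which $\mfu_n\to\mfu$ if and only if $\Phi(\mfu_n)\to\Phi(\mfu)$ for every monomial $\Phi$; see \cite{GPW}, and \cite[Section~2.4]{Gl} for finite measures. We use nothing else about it.

\subsection{Family decomposition: forests and truncation}

\begin{definition}[Forests, concatenation and tops]
Let $h>0$. The set $\Fh$ of \emph{$h$-forests} consists of the spaces with $r\le 2h$. The \emph{concatenation} $\mfv\sqcup^h\mfw$ of two $h$-forests is their disjoint union, with the sum of the measures and with distance $2h$ between the two parts. The \emph{$h$-top} of $\mfu\in\U$ is $\lfloor\mfu\rfloor(h)=[U,r\wedge 2h,\mu]$.
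\end{definition}

By \eqref{e.mono}, the map $\mfu\mapsto\lfloor\mfu\rfloor(h)$ is continuous. Its set of fixed points $\Fh$ is therefore closed, and hence Polish.

Since $r$ is an ultrametric, $r(x,y)<2h$ is an equivalence relation. We call its classes the \emph{$h$-families}. They are open, so by separability there are at most countably many. Any union $A$ of $h$-families is open and closed, and restricting $r$ and $\mu$ to $A$ gives an element $\mfu|_A$ of $\U$.

\begin{definition}[Truncation and Laplace functional]
For a monomial $\Phi$, the \emph{truncation} $\Phi_h$ is the integral \eqref{e.mono} restricted to the set where $r(x_i,x_j)<2h$ for all $i,j$. Equivalently,
\begin{equation}\label{e.trunc}
 \Phi_h(\mfu)=\sum_{B\text{ an $h$-family of }\mfu}\Phi(\mfu|_B),
\end{equation}
and this formula also defines $\Phi_h$ for polynomials. For a random element $\mfU$ of $\U$ and a Borel function $F\ge0$, put $L_\mfU(F)=\E[e^{-F(\mfU)}]$.
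\end{definition}

The function $\Phi_h$ is finite. It is Borel, being a pointwise limit of polynomials, and it is nonnegative if $\Phi\in\mathcal A_+(\Pi)$. Clearly
\begin{equation}\label{e.top}
 \Phi_h(\mfu)=\Phi_h(\lfloor\mfu\rfloor(t))\qquad\text{for }h\le t.
\end{equation}

Now fix $t>0$ and write $\sqcup=\sqcup^t$. Call a subset of a $t$-forest $\mfu=[U,r,\mu]$ \emph{saturated} if it is a union of $t$-families. We shall use two observations.
\begin{itemize}
\item[(F1)] If $\mfu=\mfv\sqcup\mfw$, then $U$ has a partition into saturated sets $A,A'$ with $\mfu|_A=\mfv$ and $\mfu|_{A'}=\mfw$.
\item[(F2)] If $(A_i)$ is a countable partition of $U$ into saturated sets and $h\le t$, then $\Phi_h(\mfu)=\sum_i\Phi_h(\mfu|_{A_i})$.
\end{itemize}
Indeed, (F1) is obvious for the representative which defines $\mfv\sqcup\mfw$, and a measure preserving isometry carries the partition to any other representative. Property (F2) follows from \eqref{e.trunc}, since every $h$-family lies in a single $A_i$.

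\subsection{Infinite divisibility}

\begin{definition}[Infinite divisibility]
A random element $\mfU$ of $\U$ is \emph{$t$-infinitely divisible} if, for all $h\in(0,t]$ and $n\in\N$, the top $\lfloor\mfU\rfloor(h)$ has the law of an $h$-concatenation of $n$ i.i.d.\ random $h$-forests. It is \emph{infinitely divisible} if this holds for all $h>0$.
\end{definition}

Unlike \cite{GGR}, we allow $\mfU=0$ almost surely. As there, a measure on $\U\setminus\{0\}$ is called \emph{boundedly finite} if it is finite on the bounded sets of a metric which dominates $|\bar\mfu^{-1}-\bar\mfv^{-1}|$. On such sets the mass is bounded away from zero. Hence every measure which integrates $\bar\mfu\wedge1$ is boundedly finite.

\begin{theorem}[L\'evy--Khintchine representation]\label{T.LK}\leavevmode
\begin{itemize}
\item[(a)] Let $0<t<\infty$ and let $\mfU$ be $t$-infinitely divisible. There is a unique measure $\lambda_t$ on $\Ft\setminus\{0\}$ whose images $\lambda_h$ under $\mfu\mapsto\lfloor\mfu\rfloor(h)$ satisfy, for all $h\in(0,t]$,
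\begin{equation}\label{e.LK}
 -\log L_\mfU(\Phi_h)=\int_{\Fh\setminus\{0\}}\big(1-e^{-\Phi_h(\mfu)}\big)\,\lambda_h(\dx\mfu),
 \qquad\Phi\in\mathcal A_+(\Pi).
\end{equation}
It is already determined by \eqref{e.LK} for $h=t$ and finite sums $\Phi$ of elements of $\Pi_+$. Each $\lambda_h$ integrates $\bar\mfu\wedge1$, hence is boundedly finite, and
\begin{equation}\label{e.mass}
 \lambda_h\big(\Fh\setminus\{0\}\big)=-\log\P(\bar\mfU=0)\in[0,\infty].
\end{equation}
\item[(b)] Let $\mfU$ be infinitely divisible. There is a unique measure $\lambda_\infty$ on $\U\setminus\{0\}$ whose images $\lambda_h$ satisfy \eqref{e.LK} for all $h>0$, and \eqref{e.mass} holds. In fact $\mfU=0$ almost surely and $\lambda_\infty=0$.
\end{itemize}
\end{theorem}

\begin{corollary}[Poisson cluster representation]\label{C.PCR}
In case (a), let $N$ be a Poisson point process with intensity $\lambda_t$. For every $h\in(0,t]$, the $h$-concatenation of the $h$-tops of the points of $N$ has the law of $\lfloor\mfU\rfloor(h)$.
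\end{corollary}

\begin{remark}[Comparison with the original statement]
Theorem~2.37 of \cite{GGR} covers the same two cases. Part (b) shows that all its content lies in the case of finite $t$. The formula is displayed there for $\Phi\in\Pi_+$ only, which is a special case of \eqref{e.LK}. The proof of uniqueness in \cite[Section~5.2]{GGR}, however, uses the formula for polynomials, and this is the uniqueness asserted above. By the next proposition, uniqueness based on monomials alone would be false.
\end{remark}

\begin{proposition}[Monomials do not suffice]\label{P.mono}
For every $t\in(0,\infty)$ there are $t$-infinitely divisible random $t$-forests $\mfV,\mfV'$, with different laws and different L\'evy measures, such that $L_\mfV(\Phi_h)=L_{\mfV'}(\Phi_h)$ for all $\Phi\in\Pi_+$ and all $h\in(0,t]$.
\end{proposition}

In particular, the question after Theorem~2.30 of \cite{GGR}, whether the Laplace functional on truncated monomials determines the law of a random forest, has a negative answer.

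\subsection{Discussion: Relation to earlier proofs}\label{ss.disc}

Let $Q_n$ be an $n$-th convolution root of the law of the top. The proof in \cite{GGR} first shows that $(nQ_n)$ is tight, by a criterion for boundedly finite measures derived from the description of the compact subsets of $\U$. It then applies a vector version of the L\'evy--Khintchine theorem for random measures \cite{Kal} to the distance matrix measures, and shows by an estimate that the drift vanishes. Finally it identifies the limit through a convergence determining class, checks consistency in $h$, and lets $h\to\infty$ with a second tightness argument. None of these steps occurs below. We also do not use the prime factorization or any other result of \cite{GGR}.

The closest argument is that of Evans and Molchanov \cite[Theorem~9.1]{EM} for Cartesian products of metric measure spaces. Following L\'evy and It\^o, they embed the random space in a L\'evy process and read off the L\'evy measure from the jumps. In that language our halves are the dyadic increments and our clusters are the jumps. That their approach should explain the absence of drift is remarked in \cite[Section~2.9]{GGR}. What we add is that following the families through the splitting, and then using monotone convergence, makes all theory of L\'evy processes unnecessary. We need no regularity of paths, and we never have to show that the clusters form a Poisson process. For real subordinators, Yakubovich \cite{Yak} has a different elementary proof, based on a time-changed Poisson process.

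Lemma~\ref{L.lap} replaces the parts of \cite[Theorems~2.27 and~2.30]{GGR} which we need. Its test functions are the homomorphism densities of graph limit theory \cite{LS}. Reducing to connected graphs and identifying laws by moments are standard devices there; see \cite{Jan,DJ}. The example for Proposition~\ref{P.mono} is built by classical stable subordination.

\section{Proofs for measures on forests: the Laplace transform}\label{s.lap}

Fix $t\in(0,\infty)$. Let $G$ be a finite graph on $\{1,\dots,m\}$, $m\ge1$, with multiple edges allowed but no loops. Define $\Psi^G\in\Pi_+$ by
\begin{equation}
 \Psi^G(\mfu)=\int_{U^m}\prod_{ij\in E(G)}\big(2t-r(x_i,x_j)\big)^+\,\mu^{\otimes m}(\dx x).
\end{equation}
The graph with one vertex gives $\Psi^\bullet(\mfu)=\bar\mfu$. Let $\mathcal G$ be the countable set of connected graphs. Let $\mathcal C$ be the set of finite sums of functions $\Psi^G$ with $G\in\mathcal G$, where repetitions and the empty sum are allowed.

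If $G$ is connected, the integrand vanishes unless all $x_i$ lie in one $t$-family. Together with (F2) this gives
\begin{equation}\label{e.add}
 \Psi_t=\Psi,\qquad\Psi(\mfv\sqcup\mfw)=\Psi(\mfv)+\Psi(\mfw)\qquad(\Psi\in\mathcal C,\ \mfv,\mfw\in\Ft).
\end{equation}

\begin{lemma}[Additive coordinates]\label{L.lap}
The map $\iota(\mfu)=(e^{-\Psi^G(\mfu)})_{G\in\mathcal G}$ is a homeomorphism of $\Ft$ onto a subset of $[0,1]^{\mathcal G}$. A finite measure $\rho$ on $\Ft$ is determined by the integrals $\int e^{-\Psi}\,\dx\rho$, $\Psi\in\mathcal C$.
\end{lemma}

\begin{proof}
The map $\iota$ is continuous. Suppose that $\iota(\mfu_n)\to\iota(\mfu)$. Since $\Psi^G$ factorizes over the components of $G$, we have $\Psi^G(\mfu_n)\to\Psi^G(\mfu)$ for all graphs $G$. For fixed $m$, the products $\prod_{i<j}(2t-r_{ij})^{k_{ij}}$ with integers $k_{ij}\ge0$ span a dense subspace of $C([0,2t]^{\binom m2})$. The masses $\bar\mfu_n$ are bounded, so all monomials converge, and $\mfu_n\to\mfu$. This proves the first claim.

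The integrals $\int e^{-\Psi}\dx\rho$ are the mixed moments of $\rho\circ\iota^{-1}$ on the compact cube. By the Stone--Weierstrass theorem they determine $\rho\circ\iota^{-1}$. By the first claim, every open set of $\Ft$, and so every Borel set, is the preimage of a Borel set of the cube. Hence they determine $\rho$.
\end{proof}

By the lemma and \eqref{e.add}, concatenation is continuous, so it defines a convolution $*$ of laws on $\Ft$. Moreover, \emph{convolution roots are unique}, because $Q^{*n}=P$ implies $\int e^{-\Psi}\dx Q=(\int e^{-\Psi}\dx P)^{1/n}$ for all $\Psi\in\mathcal C$.

\section{Proof of the representation and related results}

\subsection{The L\'evy--Khintchine formula (Proof of Theorem~\ref{T.LK})}\label{ss.LK}

Steps 1--4 prove (a), and Step 5 proves (b). We write $w$ for finite words in the letters $0,1$, and $\xi$ for \emph{rays}, that is, elements of $\{0,1\}^\N$. The word formed by the first $k$ letters of $\xi$ is $\xi|k$, and $[w]$ is the set of rays which begin with $w$.

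\medskip
\noindent{\bf Step 1} (Binary splitting)\quad
Let $P_k$ be the $2^k$-th convolution root of the law of $\lfloor\mfU\rfloor(t)$. Roots are unique, so $P_{k+1}*P_{k+1}=P_k$. For given $k$, take i.i.d.\ forests $(\mfU_w)_{|w|=k}$ with law $P_k$, and define $\mfU_w$ for shorter words by
\begin{equation}\label{e.split}
 \mfU_w=\mfU_{w0}\sqcup\mfU_{w1}.
\end{equation}
The resulting laws are consistent in $k$. Kolmogorov's extension theorem gives forests $\mfU_w$, indexed by all words, such that each level $k$ is i.i.d.\ with law $P_k$. After removal of a null set, \eqref{e.split} holds for all $w$ and all outcomes. The root $\mfU_\varnothing$ has the law of $\lfloor\mfU\rfloor(t)$.

\medskip
\noindent{\bf Step 2} (Clusters)\quad
Fix an outcome and a representative $(U,r,\mu)$ of $\mfU_\varnothing$. Starting from $U_\varnothing=U$ and applying (F1) repeatedly, we find saturated sets with $U_w=U_{w0}\uplus U_{w1}$ and $\mfU_\varnothing|_{U_w}=\mfU_w$. For a ray $\xi$ put
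\[
 U_\xi=\bigcap_k U_{\xi|k},\qquad \mfU_\xi=\mfU_\varnothing|_{U_\xi}.
\]
Each $t$-family lies in exactly one $U_w$ on each level, and hence in exactly one $U_\xi$. So only countably many $U_\xi$ are nonempty, and those with $\xi\in[w]$ form a partition of $U_w$ into saturated sets. By (F2), for every polynomial $\Phi$ and every $h\le t$,
\begin{equation}\label{e.sum}
 \Phi_h(\mfU_w)=\sum_{\xi\in[w]}\Phi_h(\mfU_\xi).
\end{equation}
As announced in \eqref{e.idea}, we define a measure $\lambda_t$ on $\Ft\setminus\{0\}$ by
\begin{equation}\label{e.lambda}
 \int f\,\dx\lambda_t=\E\Big[\sum_{\xi:\,\mfU_\xi\ne0}f(\mfU_\xi)\Big],\qquad f\ge0\text{ Borel}.
\end{equation}

We check that the sum is a random variable. Dominated convergence in \eqref{e.mono} gives $\mfU_\xi=\lim_k\mfU_{\xi|k}$. Thus $\mfU_\xi$ does not depend on the choices made, and it is jointly measurable in $\xi$ and the outcome. The finite measure $M=\sum_\xi\bar\mfU_\xi\,\delta_\xi$ satisfies $M([w])=\bar\mfU_w$, so it is a kernel by the $\pi$--$\lambda$ theorem. The sum in \eqref{e.lambda} equals $\int_{\{\mfU_\xi\neq0\}}f(\mfU_\xi)\,\bar\mfU_\xi^{-1}M(\dx\xi)$ and is therefore measurable.

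\medskip
\noindent{\bf Step 3} (The formula)\quad
Let $\Phi\in\mathcal A_+(\Pi)$, $h\in(0,t]$ and $g(x)=1-e^{-x}$. Put
\[
 S_k=\sum_{|w|=k}g\big(\Phi_h(\mfU_w)\big),\qquad S=\sum_\xi g\big(\Phi_h(\mfU_\xi)\big).
\]
Since $g$ is countably subadditive on $[0,\infty)$, \eqref{e.sum} gives $S_k\le S_{k+1}\le S$. Any finitely many distinct rays lie in distinct sets $[w]$, $|w|=k$, once $k$ is large. As $g$ is increasing, $\lim_kS_k$ is therefore at least every finite partial sum of $S$. Thus $S_k\uparrow S$.

Let $L=L_\mfU(\Phi_h)\in(0,1]$. By \eqref{e.top}, $L=\E[e^{-\Phi_h(\mfU_\varnothing)}]$. Also $\Phi_h(\mfU_\varnothing)$ is the sum of the $2^k$ i.i.d.\ variables $\Phi_h(\mfU_w)$, $|w|=k$. Hence $\E[e^{-\Phi_h(\mfU_w)}]=L^{2^{-k}}$, and monotone convergence yields
\begin{equation}
 \int\big(1-e^{-\Phi_h}\big)\,\dx\lambda_t=\E[S]=\lim_{k\to\infty}\E[S_k]=\lim_{k\to\infty}2^k\big(1-L^{2^{-k}}\big)=-\log L.
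\end{equation}
Passing to the $h$-top preserves both the mass and $\Phi_h$. So $\lambda_h$ lives on $\Fh\setminus\{0\}$, and \eqref{e.LK} follows.

For $\Phi(\mfu)=s\bar\mfu$, formula \eqref{e.LK} reads $\int(1-e^{-s\bar\mfu})\,\lambda_h(\dx\mfu)=-\log\E[e^{-s\bar\mfU}]$. Taking $s=1$ shows that $\bar\mfu\wedge1$ is integrable, and letting $s\uparrow\infty$ gives \eqref{e.mass}.

\medskip
\noindent{\bf Step 4} (Uniqueness)\quad
Let $\lambda$ be any measure on $\Ft\setminus\{0\}$ which satisfies \eqref{e.LK} for $h=t$ and all $\Phi\in\mathcal C$. Subtract the formula for $\Psi\in\mathcal C$ from the one for $\Psi+\Psi^\bullet$. This gives
\[
 \int e^{-\Psi(\mfu)}\,(1-e^{-\bar\mfu})\,\lambda(\dx\mfu)=\log L_\mfU(\Psi)-\log L_\mfU(\Psi+\Psi^\bullet)<\infty.
\]
By Lemma~\ref{L.lap}, these numbers determine the finite measure $(1-e^{-\bar\mfu})\lambda(\dx\mfu)$. They determine $\lambda$ because $\bar\mfu>0$ for $\mfu\neq0$.

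\medskip
\noindent{\bf Step 5} (Infinite depth)\quad
Let $\mfU$ be infinitely divisible, let $\delta>0$ and put $p=\P(\bar\mfU>2\delta)$. The quantity $D_h(\mfu)=\mu^{\otimes2}\{r\ge2h\}$ depends only on the $h$-top of $\mfu$. It decreases to $0$ as $h\to\infty$, since distances are finite.

For each $h$, the top $\lfloor\mfU\rfloor(h)$ has the law of $\mfV_1\sqcup^h\mfV_2$ with $\mfV_1,\mfV_2$ i.i.d. Then $\P(\bar\mfV_1>\delta)\ge p/2$ and $D_h(\mfV_1\sqcup^h\mfV_2)\ge2\bar\mfV_1\bar\mfV_2$. Therefore
\[
 p^2/4\le\P\big(D_h(\mfU)>2\delta^2\big)\longrightarrow0\qquad(h\to\infty).
\]
So $p=0$ for every $\delta$, that is, $\mfU=0$ almost surely. Now $\lambda_\infty=0$ satisfies \eqref{e.LK} and \eqref{e.mass}, and the choice $\Phi(\mfu)=\bar\mfu$ in \eqref{e.LK} excludes every other measure. \qed

\subsection{Proofs of related results}\label{ss.rel}

We use the standard properties of a Poisson point process $N$ with $\sigma$-finite intensity $\lambda$; see \cite{LP}. For measurable $f\ge0$,
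\begin{equation}\label{e.camp}
 -\log\E\Big[\exp\Big(-\sum_{x\in N}f(x)\Big)\Big]=\int(1-e^{-f})\,\dx\lambda,
\end{equation}
where points are counted with multiplicity. If $f$ is finite and $\int(f\wedge1)\,\dx\lambda<\infty$, the sum is almost surely finite. The superposition of $n$ independent processes of intensity $\lambda/n$ has the law of $N$.

Suppose that $\lambda$ is a measure on $\Ft\setminus\{0\}$ which integrates $\bar\mfu\wedge1$. The points of $N$ then have summable masses. Their disjoint union, with distance $2t$ between different parts, is a random $t$-forest $\mfV^\lambda$, the limit of the finite concatenations. The $h$-top of a concatenation is the $h$-concatenation of the $h$-tops. So, by superposition, $\mfV^\lambda$ is $t$-infinitely divisible. By (F2) and \eqref{e.camp}, it satisfies \eqref{e.LK} with L\'evy measure $\lambda$.

\begin{proof}[Proof of Corollary~\ref{C.PCR}]
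The Laplace functionals of $\mfV^{\lambda_t}$ and $\lfloor\mfU\rfloor(t)$ agree on $\mathcal C$. By Lemma~\ref{L.lap} their laws agree. Now take $h$-tops.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.mono}]
Let $q=(q_1,q_2,q_4)$ be a nonzero finite measure on $\{1,2,4\}$. Let $(n_i,x_i)$ be the points of a Poisson process on $\{1,2,4\}\times(0,\infty)$ with intensity $q(\dx n)\,x^{-3/2}\dx x$. Let $\mfZ^q$ be the forest which has $n_i$ individuals of mass $x_i$ for each $i$, any two individuals being at distance $2t$. Its mass is almost surely finite and positive. Write $s^2\mfZ^q$ for this forest with all masses multiplied by $s^2$, and set
\[
 \lambda^q=\int_0^\infty\P(s^2\mfZ^q\in\cdot\,)\,s^{-3/2}\,\dx s.
\]

Let $\Phi=\Phi^{m,\phi}\in\Pi_+$ and $h\le t$. All $h$-families are single points, so $\Phi_h(s^2\mfZ^q)=\phi(0)\sum_in_i(s^2x_i)^m$. Put $z=2^{1/(2m)}$ and $c=\int_0^\infty(1-e^{-\phi(0)y^m})\,y^{-3/2}\dx y<\infty$. Formula \eqref{e.camp} and the substitution $y=n^{1/m}s^2x$ give
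\[
 -\log\E\big[e^{-\Phi_h(s^2\mfZ^q)}\big]=sc\,(q_1+q_2z+q_4z^2).
\]
Since $\int_0^\infty(1-e^{-sb})s^{-3/2}\dx s=2\sqrt{\pi b}$ for $b\geq 0$, we obtain
\begin{equation}\label{e.sqrt}
 \int\big(1-e^{-\Phi_h}\big)\,\dx\lambda^q=2\sqrt{\pi c}\,\sqrt{q_1+q_2z+q_4z^2}.
\end{equation}
The case $\Phi(\mfu)=\bar\mfu$ shows that $\lambda^q$ integrates $\bar\mfu\wedge1$. Now let
\[
 \lambda=\lambda^{(1,2,1)},\qquad\lambda'=\lambda^{(1,0,0)}+\lambda^{(0,0,1)}.
\]
By \eqref{e.sqrt} and the identity $\sqrt{1+2z+z^2}=\sqrt1+\sqrt{z^2}$, the forests $\mfV=\mfV^\lambda$ and $\mfV'=\mfV^{\lambda'}$ satisfy $L_\mfV(\Phi_h)=L_{\mfV'}(\Phi_h)$.

It remains to distinguish them. For $\mfu\neq0$ let $\kappa(\mfu)$ be the number of $t$-families of maximal mass. This is a Borel function: with $p_m=\Phi^{m,1}_t$, the maximal mass is $x_*=\lim_mp_m^{1/m}$, and $\kappa=\lim_mp_m/x_*^m$. In $s^2\mfZ^q$, the number $\kappa$ is the mark $n_i$ of the largest $x_i$, whose law is proportional to $q$. Hence $\lambda(\kappa=2)>0=\lambda'(\kappa=2)$. So $\lambda\neq\lambda'$, and by the uniqueness in Theorem~\ref{T.LK} the laws of $\mfV$ and $\mfV'$ differ.
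\end{proof}

\begin{thebibliography}{GPW09}

\bibitem[DG19]{DG} A.~Depperschmidt and A.~Greven. Genealogy-valued Feller diffusion. arXiv:1904.02044, 2019.

\bibitem[DJ08]{DJ} P.~Diaconis and S.~Janson. Graph limits and exchangeable random graphs. \emph{Rend. Mat. Appl. (7)} 28:33--61, 2008.

\bibitem[EM17]{EM} S.~N. Evans and I.~Molchanov. The semigroup of metric measure spaces and its infinitely divisible probability measures. \emph{Trans. Amer. Math. Soc.} 369:1797--1834, 2017. arXiv:1401.7052.

\bibitem[GGR19]{GGR} P.~Gl\"ode, A.~Greven and T.~Rippl. Branching trees I: concatenation and infinite divisibility. \emph{Electron. J. Probab.} 24, no.~52, 1--55, 2019. Numbering as in arXiv:1612.01265.

\bibitem[Gl\"o12]{Gl} P.~Gl\"ode. \emph{Dynamics of genealogical trees for autocatalytic branching processes}. PhD thesis, Universit\"at Erlangen-N\"urnberg, 2012.

\bibitem[GPW09]{GPW} A.~Greven, P.~Pfaffelhuber and A.~Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145:285--322, 2009.

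\bibitem[Jan08]{Jan} S.~Janson. Connectedness in graph limits. arXiv:0802.3795, 2008.

\bibitem[Kal83]{Kal} O.~Kallenberg. \emph{Random Measures}. Third edition, Akademie-Verlag and Academic Press, 1983.

\bibitem[LP17]{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[LS06]{LS} L.~Lov\'asz and B.~Szegedy. Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B} 96:933--957, 2006.

\bibitem[Yak20]{Yak} Yu.~Yakubovich. A simple proof of the L\'evy--Khintchine formula for subordinators. arXiv:2011.07324, 2020.

\end{thebibliography}

\end{document}
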